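# On lepton-universal right-handed currents in $B\to K^{(*)}\nu\bar\nu$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $SU(2)_L$ correlation between $b\to s\nu\bar\nu$ and $b\to s\ell^+\ell^-$ is usually evaluated with either modified $Z$ couplings or four-fermion operators. We evaluate it with all dimension-six operators and arbitrary lepton flavour, and obtain the exact region allowed for the $K$ and $K^*$ rates from a sum rule that also involves $b\to sq\bar q$. Right-handed currents escape $b\to s\ell^+\ell^-$ along exactly one direction, which is lepton universal. A Ward identity protects this direction and cancels its top-quark contribution to $B_s$ mixing. Contrary to current understanding, the Belle II excess therefore implies neither a violation of lepton universality nor new light particles. We then bound the effect for any number of $Z'$ bosons, and give an anomaly-free gauge model that doubles or triples the $K$ rate without tree-level $B_s$ mixing.

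## 1. Introduction

Heavy New Physics (NP) must respect $SU(2)_L$, which ties neutrinos to charged leptons. Refs. [1, 2] used this to turn $b\to s\ell^+\ell^-$ data into limits on $B\to K^{(*)}\nu\bar\nu$. Because the general problem has more coefficients than constraints, they treated $Z$ couplings and four-fermion operators separately. For lepton-universal NP they found effects of up to $\pm60\%$, apart from a left-handed loophole realized by leptoquarks.

The Belle II evidence for $B^+\to K^+\nu\bar\nu$ [3] points to right-handed currents, which are thought to have no such loophole. Ref. [4] concludes that a branching ratio above $1.3\times10^{-5}$ requires either lepton non-universality or light NP. It sets $Z$ couplings aside as constrained by electroweak data and meson mixing. Refs. [5, 6] and the recent analysis [7] are likewise led to couplings to $\tau$ leptons.

Here we solve the general problem and show that this conclusion does not follow. Parameter counting already suggests flat directions. Our contribution is to classify them, to show that the right-handed one is protected by a symmetry, and to find the constraints that take over along it.

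Some ingredients have precedents. A $Z'$ that avoids charged leptons was considered in [8], with neutrino and charged-lepton couplings taken as independent. $Z$–$Z'$ mixing was included for particular models in [2]. That mixing can remove axial couplings and leave a combination of $Q$ and $B-L$ is known for light gauge bosons [9].

## 2. SM prediction

We use the normalization of [1] and promote the Wilson coefficients to matrices in lepton flavour:

$$
\mathcal L_{\rm eff}=N\left[C_L^{ij}\,\bar s_L\gamma_\mu b_L+C_R^{ij}\,\bar s_R\gamma_\mu b_R\right]\bar\nu_{iL}\gamma^\mu\nu_{jL}+{\rm h.c.},\qquad N=\frac{\alpha\lambda_t}{\pi v^2},
\tag{1}
$$

where $\lambda_t=V_{tb}V_{ts}^*$. The Standard Model (SM) has $C_R=0$ and $C_L=C_L^{\rm SM}\mathbb 1$ with $C_L^{\rm SM}=-6.32$. With $\|C\|^2={\rm Tr}\,C^\dagger C$, define

$$
\mathcal R_\pm=\frac{\|C_L\pm C_R\|^2}{3|C_L^{\rm SM}|^2}.
\tag{2}
$$

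The two branching ratios, normalized to the SM, and the $K^*$ longitudinal fraction are then [1, 2]

$$
\mathcal R_K=\mathcal R_+,\qquad
\mathcal R_{K^*}=0.165\,\mathcal R_++0.835\,\mathcal R_-,\qquad
F_L=0.47\,\frac{\mathcal R_-}{\mathcal R_{K^*}}.
\tag{3}
$$

We take the SM branching ratios $4.44\times10^{-6}$ for $K^+$ and $9.05\times10^{-6}$ for $K^{*0}$, as quoted in [7]. The experimental average is $\mathcal R_K=2.93\pm0.90$ [7], while Belle II alone gives $5.2\pm1.6$. The Belle limit [10] corresponds to $\mathcal R_{K^*}<2.0$.

Our other inputs are $\alpha=1/128$, $s_W^2=0.231$, $v=246$ GeV and $|\lambda_t|=0.041$.

## 3. Model independent constraints

Let $j^\mu=\bar s_R\gamma^\mu b_R$ and $J_H^\mu=iH^\dagger\overleftrightarrow{D}^\mu H$. The Warsaw-basis operators [11] that couple $j^\mu$ to a colour-singlet current are

$$
\mathcal L_6=N j_\mu\Big[\tilde c_Z'\,J_H^\mu+\sum_{\psi=l,e,q,u,d}\bar\psi\gamma^\mu\,\tilde c_{d\psi}\,\psi\Big]+{\rm h.c.},
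\tag{4}
$$

where the $\tilde c_{d\psi}$ are arbitrary flavour matrices. All other dimension-six operators may be present. At tree level they do not feed into the coefficients $F_f$ considered below.

In the broken phase $J_H^\mu=-\frac12g_Zv^2Z^\mu$. The $Z$ field equation at low energy is $Z^\mu=-g_ZJ_Z^\mu/m_Z^2$, with $J_Z^\mu=\sum_f(T_3-s_W^2Q)\bar f\gamma^\mu f$. Hence $J_H\to2J_Z$, and (4) matches onto $Nj_\mu\sum_f\bar f\gamma^\mu F_ff$ with

$$
F_f=\tilde c_{d\psi}+2\tilde c_Z'\,(T_3-s_W^2Q)_f\,\mathbb 1
\tag{5}
$$

for each chiral fermion $f$ in the multiplet $\psi$. The usual coefficients are

$$
C_R=F_\nu,\qquad C_9'=F_{e_R}+F_{e_L},\qquad C_{10}'=F_{e_R}-F_{e_L},
$$

which reproduces the dictionary of [1].

The two members of a doublet share $\tilde c_{d\psi}$ and differ by one unit in both $T_3$ and $Q$. Their difference in $F_f$ is therefore $2c_W^2\tilde c_Z'$, for leptons and quarks alike. This gives the sum rule

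$$
\boxed{\,C_R=\tfrac12\,(C_9'-C_{10}')+\Delta\,\mathbb 1,\qquad
\Delta\equiv F_{u_L}-F_{d_L}=2c_W^2\,\tilde c_Z'\,}
\tag{6}
$$

at the electroweak scale. Here $u_L$ denotes the doublet partner of the down quark, so $\Delta$ is an isospin-violating $b\to sq\bar q$ coefficient. No assumption about flavour or about dominant operators has been made.

Eq. (6) determines the allowed rates completely. Fix all $b\to s\ell\ell'$ and $b\to sq\bar q$ coefficients, and set

$$
r=\frac{\|\frac12(C_9'-C_{10}')+\Delta\,\mathbb 1\|}{\sqrt3\,|C_L^{\rm SM}|}.
$$

Then a pair $(\mathcal R_+,\mathcal R_-)$ can occur if and only if

$$
\left|\sqrt{\mathcal R_+}-\sqrt{\mathcal R_-}\right|\le2r\le\sqrt{\mathcal R_+}+\sqrt{\mathcal R_-}.
\tag{7}
$$

Necessity is the triangle inequality for the matrices $C_L\pm C_R$, whose difference is $2C_R$. For sufficiency, use the left-handed loophole $\tilde c_{ql}^{(1)}=-\tilde c_{ql}^{(3)}$ of [1], which changes $C_L$ arbitrarily and leaves the fixed coefficients alone. If $r>0$, choose $C_L=\xi C_R$ with complex $\xi$. Then $\sqrt{\mathcal R_\pm}=r|\xi\pm1|$, and the distances of $\xi$ from the points $\mp1$ realize every triangle. If $r=0$, any $C_L$ of the required norm will do.

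The universality test of [4] amounts to setting $\Delta=0$, but $b\to s\ell^+\ell^-$ does not require this. By (5), $C_9'$ and $C_{10}'$ vanish for all lepton flavours precisely when

$$
\tilde c_{dl}=(1-2s_W^2)\,\tilde c_Z'\,\mathbb 1,\qquad
\tilde c_{de}=-2s_W^2\,\tilde c_Z'\,\mathbb 1,
\qquad\text{and then}\qquad C_R=2c_W^2\,\tilde c_Z'\,\mathbb 1.
\tag{8}
$$

So there is exactly one right-handed blind direction, and it is necessarily lepton universal.

The left-handed case follows from the replacements $\tilde c_{dl}\to\tilde c_{ql}^{(1)}+\tilde c_{ql}^{(3)}$, $\tilde c_{de}\to\tilde c_{qe}$ and $\tilde c_Z'\to\tilde c_Z$. Its blind directions are spanned by the analogue of (8) and the known loophole. Universal NP can thus reach any $\mathcal R_\pm\ge0$ at fixed $b\to s\ell^+\ell^-$ amplitudes.

Along (8) we write $C_R=zC_L^{\rm SM}\mathbb 1$. With no left-handed NP, $\mathcal R_\pm=|1\pm z|^2$, and (3) gives:

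| $z$ | $\mathcal R_K$ | $\mathcal R_{K^*}$ | $F_L$ | corresponds to |
|---|---|---|---|---|
| 0.45 | 2.1 | 0.60 | 0.24 | benchmark of Section 5 |
| 0.71 | 2.9 | 0.55 | 0.07 | experimental average |
| 1.28 | 5.2 | 0.92 | 0.04 | Belle II alone |

All three points satisfy the $K^*$ limit. The last lies well inside the region that [4] excludes for universal heavy NP.

## 4. Radiative corrections

Two objections need an answer. The cancellation in (8) might be spoiled by loops. In addition, a large $\tilde c_Z'$ normally produces $B_s$ mixing through a top-quark loop [12].

Both are met by completing (8) in the quark sector as

$$
\mathcal L_6=Nj_\mu\left(a\,J_Y^\mu+b\,J_{B-L}^\mu\right)+{\rm h.c.},\qquad
J_Y^\mu=\sum_\psi Y_\psi\,\bar\psi\gamma^\mu\psi+\tfrac12J_H^\mu .
\tag{9}
$$

Eq. (5) gives $F_f=a\,c_W^2Q+b\,(B-L)$, so (8) is the case $b=-a\,c_W^2$.

Call a diagram factorizable if the two quark lines leaving $j_\mu$ are external and exchange nothing with the rest of the diagram. We show that such diagrams, to all orders in the SM couplings, give

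$$
F_f=a'\,Q+b\,(B-L)
\tag{10}
$$

with a single renormalized number $a'$, and that they give no $\Delta B=2$ operator. This holds to first order in (9) and up to terms of relative size $m_b^2/m_W^2$.

In these diagrams $A_\mu=Nj_\mu$ acts as an external field. Normalize the hypercharge field so that its kinetic term is $-B_{\mu\nu}B^{\mu\nu}/4g'^2$ and it couples as $B_\mu J_Y^\mu$. The shift $B_\mu\to B_\mu-aA_\mu$ then turns (9) into

$$
b\,A_\mu J^\mu_{B-L}+\frac{a}{2g'^2}\,A_{\mu\nu}B^{\mu\nu}.
\tag{11}
$$

The action is now invariant under $A_\mu\to A_\mu+\partial_\mu\omega$ combined with a local $B-L$ rotation. This symmetry has no anomaly with the SM gauge fields, and the Higgs field does not break it. It therefore survives when $W$, $Z$, $h$ and $t$ are integrated out.

In the low-energy theory, $A_\mu$ can enter only through covariant derivatives or through $A_{\mu\nu}$. Up to a total derivative, the only such terms of dimension at most four that are linear in $A_\mu$ are $b\,A_\mu J^\mu_{B-L}$ and $\frac12kA_{\mu\nu}F^{\mu\nu}$. All others carry a factor $1/v^2$.

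Shifting the photon field, normalized like $B_\mu$, replaces the second term by $e^2k\,A_\mu J^\mu_{\rm em}$. This proves (10) with $a'=e^2k$. Both currents in (10) conserve flavour, so no $\Delta B=2$ operator arises. In terms of the usual coefficients,

$$
C_R=-b,\qquad C_{10}'=0,\qquad C_9'=-2\,(e^2k+b).
\tag{12}
$$

Since $k$ is linear in $a$, one condition on $a/b$ at the NP scale $\Lambda$ sets $C_9'$ to zero.

The known one-loop anomalous dimensions [13] provide a check. For flavour-universal coefficients their top-Yukawa terms are

$$
16\pi^2\frac{d\tilde c_{dq}}{d\ln\mu}\supset Y_uY_u^\dagger\,\sigma,\qquad
16\pi^2\frac{d\tilde c_Z'}{d\ln\mu}\supset6y_t^2\,\sigma,\qquad
\sigma=\tilde c_Z'+\tilde c_{dq}-\tilde c_{du}.
\tag{13}
$$

The first is the source of the $B_s$-mixing bound in [12]. For (9) one has $\sigma=\frac a2+(\frac a6+\frac b3)-(\frac{2a}3+\frac b3)=0$.

The condition on $a/b$ need not be tuned, because the integer charges $4Y-3(B-L)$ nearly satisfy it. They assign $(1,-1,2)$ to $(l,e,H)$, and at tree level

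$$
C_9'=-\tfrac23\,(1-4s_W^2)\,C_R=-0.05\,C_R .
\tag{14}
$$

At leading-logarithmic order,

$$
4\pi k=\frac{a}{\alpha_Y(\Lambda)}-\frac{b}{2\pi}\left[\frac{16}{3}\ln\frac{\Lambda}{m_t}+\frac{40}{9}\ln\frac{m_t}{m_b}\right].
\tag{15}
$$

The two coefficients are $\frac23\sum Q\,(B-L)$, summed over Weyl fermions with and without the top quark. For $\Lambda=10$ TeV, $\alpha_Y^{-1}(\Lambda)=93.3$ and $\alpha^{-1}(m_b)=132$, the ratio $C_9'/C_R$ moves from $-0.05$ to $+0.03$.

Non-factorizable diagrams are limited by the fact that $s_R$ and $b_R$ have only colour, hypercharge and small Yukawa couplings. Penguin contractions involving $j_\mu$ shift $a$ or generate QCD penguins. Hypercharge exchange between the quark and lepton lines gives [13]

$$
\delta\tilde c_{dl}=2L\,\tilde c_{dl},\qquad
\delta\tilde c_{de}=-4L\,\tilde c_{de},\qquad
L=\frac{g'^2}{16\pi^2}\ln\frac{\Lambda}{m_W}\simeq0.004 .
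\tag{16}
$$

With $\tilde c_{dl}=-\tilde c_{de}=C_R/3$, this adds $0.003\,C_R$ to $C_{10}'$ and $0.008\,C_R$ to $C_9'$. At $z=0.71$ the untuned charges thus leave $|C_{10}'|\approx0.01$ and $|C_9'|\lesssim0.2$, for $|C_R|=4.5$.

Apart from terms with down-type Yukawa couplings, $B_s$ mixing linear in (9) starts at two loops. Tree-level $Z$ exchange with two insertions gives the coefficient $\frac12v^2(N\tilde c_Z')^2$. The SM coefficient is

$$
C_{\rm SM}=\frac{\alpha\,|\lambda_t|^2S_0}{8\pi s_W^2v^2}=8.6\times10^{-5}\ {\rm TeV}^{-2},\qquad S_0=2.3,
\tag{17}
$$

so this is below 1% of the SM at $z=0.71$. Electroweak precision observables receive no tree-level correction linear in the flavour-changing operator (9).

What remains is the hadronic signal required by (6), which is comparable to the SM electroweak penguin. As a rough guide, naive factorization multiplies that penguin by about $1-z$ in the longitudinal $B_s\to\phi\rho^0$ amplitude. The measured branching ratio, $(2.7\pm0.8)\times10^{-7}$ [14], lies below the SM estimate of about $4\times10^{-7}$ [15]. A reliable bound on $\Delta$ would need a dedicated analysis of the hadronic modes.

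## 5. $Z'$ models

Consider any number of heavy neutral vector bosons. In their canonical mass basis they couple to the currents

$$
J_n=(g^n_{sb}\,j+{\rm h.c.})+g^n_HJ_H+\sum_\psi g^n_\psi\,\bar\psi\gamma\psi .
$$

Integrating them out gives $-\sum_nJ_n^2/2M_n^2$, and hence

$$
N\tilde c_Z'=-\sum_n\frac{g^n_{sb}\,g^n_H}{M_n^2},\qquad
N\tilde c_{d\psi}=-\sum_n\frac{g^n_{sb}\,g^n_\psi}{M_n^2},\qquad
\Delta\rho=v^2\sum_n\frac{(g_H^n)^2}{M_n^2}.
\tag{18}
$$

If the charged-lepton Yukawa couplings are gauge invariant, then $g_l-g_e=g_H$ and $C_{10}'=0$. Thus $Z$ couplings and four-fermion operators generically appear together, with the cancellation in $C_{10}'$ built in. Axial lepton charges, $g_l=-g_e$, give (14) as well.

The Cauchy–Schwarz inequality applied to (18) gives a bound that is independent of CKM elements:

$$
|\Delta|\le2c_W^2\sqrt{\frac{\pi S_0}{4\alpha s_W^2}\,h\,\Delta\rho}\simeq49\sqrt{h\,\Delta\rho},
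\qquad
h\equiv\frac{1}{C_{\rm SM}}\sum_n\frac{|g^n_{sb}|^2}{2M_n^2}.
\tag{19}
$$

A single boson saturates it. The fit value $\rho_0=1.00031\pm0.00019$ [16] suggests $\Delta\rho\lesssim7\times10^{-4}$, barring cancellations with other sectors. We distinguish two cases.

**1. Aligned couplings.** Suppose all $g_{sb}^n$ have a common phase and there is no left-handed flavour-changing coupling. Then $h$ is the size of the new $B_s$ mixing amplitude relative to the SM, up to QCD running. For $h\le0.1$, Eq. (19) gives $|\Delta|\lesssim0.4$, so $\mathcal R_K\lesssim1.14$ along (8). Reaching $z=0.71$ requires $h\gtrsim12$.

**2. Degenerate non-abelian bosons.** The mixing amplitude contains $\sum_n(g^n_{sb})^2/M_n^2$, which a symmetry can set to zero while $h$ is large. This mechanism is known from horizontal $SU(2)$ models [17]. We now combine it with the charges $(1,-1,2)$.

Add a gauge group $SU(2)_X$ with coupling $g_X$ and the following fields:

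- three generations of $SU(2)_X$ doublets $\mathcal Q,\mathcal U,\mathcal D,\mathcal L,\mathcal E$, with the chiralities and SM charges of $q,u,d,l,e$;
- three mirror generations of $SU(2)_X$ singlets;
- one SM-neutral fermion doublet and two singlets that pair up with it;
- a SM-neutral scalar doublet $\Phi$ with vacuum expectation value $w/\sqrt2$;
- an $SU(2)_X$ triplet $\mathcal H$ of Higgs doublets.

The SM anomalies cancel generation by generation. The $SU(2)_X^2\,U(1)_Y$ anomaly is proportional to the sum of hypercharges in a generation, which vanishes. There are 46 Weyl doublets of $SU(2)_X$, so there is no global anomaly.

Each mirror fermion couples through $\Phi$ or $\tilde\Phi$ and makes one doublet component heavy. The quartic coupling $(\Phi^\dagger\tau^a\Phi)(\mathcal H^\dagger T^a\mathcal H)$ splits the Higgs triplet. We choose these couplings so that the light fields have the generation-independent charges

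$$
T_X^3(l,\,e,\,q,\,u,\,H)=\left(\tfrac12,\,-\tfrac12,\,-\tfrac12,\,\tfrac12,\,1\right).
\tag{20}
$$

The charged-lepton and up-type Yukawa couplings are then renormalizable, and $\sigma$ in (13) vanishes.

Of the three $\mathcal D$ doublets, one stays entirely light, one supplies $d_R$, and one becomes heavy. The small down-type Yukawa couplings come from operators with two or four insertions of $\Phi$. We assume that they make $(s_R,b_R)$ a rotation of the light doublet, by an angle $\theta$ and a phase $\varphi$, with negligible admixture of $d_R$.

All three gauge bosons have mass $g_Xw/2$, so $\mathcal L_6=-2J^a_\mu J^{a\mu}/w^2$. Among the light fields, only $(s_R,b_R)$ appear in $J^{1,2}$. Their self-interaction is

$$
\sum_a\Big(\bar{\mathcal D}\gamma_\mu\frac{\tau^a}{2}\mathcal D\Big)^2
=\tfrac12\,(\bar{\mathcal D}_i\gamma_\mu\mathcal D_k)(\bar{\mathcal D}_k\gamma^\mu\mathcal D_i)-\tfrac14\,(\bar{\mathcal D}_i\gamma_\mu\mathcal D_i)^2 .
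\tag{21}
$$

This is $U(2)$ invariant, so it conserves $s$ and $b$ number for every $\theta$. There is no tree-level $B_s$ mixing at dimension six.

The current $J^3$ contains $\frac12\sin2\theta\,e^{i\varphi}j$. Its cross terms with the fields in (20) give

$$
C_R=-\frac{3\sin2\theta\,e^{i\varphi}}{Nw^2},\qquad
C_{10}'=0,\qquad
C_9'=-0.05\,C_R,\qquad
\Delta\rho=\frac{4v^2}{w^2}.
\tag{22}
$$

The left-handed coefficients keep their SM values. Eliminating $w$ gives $|z|\simeq1160\,\Delta\rho\,|\sin2\theta|$. The $W$ mass shifts by

$$
\delta m_W=\frac{c_W^2\,m_W\,\Delta\rho}{2(c_W^2-s_W^2)}=57\ {\rm GeV}\times\Delta\rho ,
$$

so the model predicts

$$
\sqrt{\mathcal R_K}\le1+\frac{\delta m_W}{49\ {\rm MeV}},
\tag{23}
$$

with equality for $\theta=\pi/4$ and real positive $z$.

With these angles, $w=25$ TeV gives $\mathcal R_K=2.1$, within $1\sigma$ of the average. It also gives $\Delta\rho=3.9\times10^{-4}$ and $\delta m_W=22$ MeV, which puts $m_W$ about $1.4\sigma$ above the CMS value [18]. The central value $\mathcal R_K=2.9$ needs $w=20$ TeV and raises this to about $2.4\sigma$.

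Other tree-level effects are small at the benchmark. The $Z$ couplings to fermions shift by amounts of order $\Delta\rho$, which changes the leptonic, hadronic and invisible widths by less than $10^{-3}$. The quark–lepton contact terms have size $1/w^2$, about a factor of six below the strongest limits of [19].

Loops break the degeneracy of the gauge bosons. A relative splitting $\delta$ of the squared masses changes the $B_s$ mixing amplitude by $\delta/(2w^2C_{\rm SM})\simeq9\,\delta$. Each of the 39 doublets with one light component and one of mass $m$ contributes $m^2/(16\pi^2w^2)$ to $\delta$, as the top quark does to $\rho$. For $m=3$ TeV this estimate gives a 3% shift, so no tuning is indicated.

## 6. Conclusion

We have replaced the two operator scenarios of [1, 2] by the general relations (6) and (7). They leave one right-handed direction that $b\to s\ell^+\ell^-$ cannot see. It is lepton universal, it is protected by a Ward identity, and it can accommodate the measured $B^+\to K^+\nu\bar\nu$ rate. Future results can be read as follows.

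- $\mathcal R_K\neq\mathcal R_{K^*}$ implies $r>0$. Heavy NP must then also appear in $b\to s\ell\ell'$ or in isospin-violating hadronic decays.
- An enhanced $K$ mode with a SM-like or suppressed $K^*$ mode does not by itself establish lepton non-universality.
- NP that leaves the $\nu_e\bar\nu_e$ and $\nu_\mu\bar\nu_\mu$ amplitudes unchanged has $\mathcal R_-\ge2/3$, which means $\mathcal R_{K^*}\ge1.04$ at $\mathcal R_K=2.93$. The universal direction gives $\mathcal R_{K^*}\approx0.55$ for real positive $z$, so the $K^*$ mode can tell them apart.
- In the $SU(2)_X$ model, a confirmed excess requires an upward shift of $m_W$ according to (23).

Several questions remain open. We have not performed a global fit or extracted $\Delta$ from hadronic data. In the gauge model the alignment of $d_R$ is assumed, and loop corrections are only estimated. None of these points affects the derivation of (6)–(8), (10) or (19).
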